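\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\textbfit}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrd}{\mathcal{D}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\scrk}{\mathcal{K}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mdet}{mdet}

\title{Coefficientwise Hankel-total positivity \\
of the iterates of a first-order differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sequence $(\phi\, d/dz+\psi)^n f$ is coefficientwise
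Hankel-totally positive, jointly in $z$ and in all the Taylor coefficients
of three arbitrary power series $\phi,\psi,f$ with $\phi(0)=0$.
No real-rootedness hypothesis is needed.
As an application, we prove Sokal's conjecture on the
Graham--Knuth--Patashnik recurrence, in five indeterminates,
on the hypersurface $\alpha\beta'=\alpha'\beta$.
\end{abstract}

\section{Introduction}

The powers of first-order differential operators have been a source of
combinatorial polynomials ever since Scherk's thesis of 1823;
see \cite{BF,Comtet}. Let
\begin{equation}
 \phi(z)=\sum_{i\ge1}\phi_i z^i,\qquad
 \psi(z)=\sum_{i\ge0}\psi_i z^i,\qquad
 f(z)=\sum_{i\ge0}f_i z^i
\end{equation}
be formal power series whose coefficients are independent indeterminates.
We call the series
\begin{equation}\label{def.Pn}
 P_n(z)\;=\;\Bigl(\phi(z)\,\frac{d}{dz}+\psi(z)\Bigr)^{\! n} f(z)
\end{equation}
the \textbfit{generic iterates}. The operator sends $z^h$ to
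$\sum_{m\ge0}(h\phi_{m+1}+\psi_m)z^{h+m}$.
So $P_n$ enumerates nondecreasing $n$-step walks in which the weight
of a step is an affine function of the current height,
this function being chosen freely for each step size.

Many classical families are specializations. Take $f=1$.
Then $\phi=\psi=z$ gives the Bell polynomials;
$\phi=z^2$, $\psi=\lambda z+z^2$ gives $z^n$ times the monic unsigned
Laguerre polynomials of parameter $\lambda-1$;
and $\phi=z^2+z^3$, $\psi=z^2$ gives $z^n$ times the second-order
Stirling cycle polynomials.

\subsection{Total positivity without production matrices}

Write $p\succeq0$ when the polynomial or formal power series $p$
has nonnegative coefficients. A sequence $(a_n)_{n\ge0}$ of such objects is
\textbfit{coefficientwise Hankel-totally positive}
if every minor of $(a_{i+j})_{i,j\ge0}$ is $\succeq0$.
For real numbers this means that $(a_n)$ is a
\emph{Stieltjes moment sequence}, that is, the sequence of moments of a
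positive measure on $[0,\infty)$ \cite{GK}.
For polynomials it is a much more demanding property.

The usual way to establish it is to find a continued fraction with
nonnegative coefficients or, more generally, a totally positive
production matrix \cite{PSZ}.
Deb and Sokal \cite{DS_Schett} did this for the even and odd
Schett polynomials, which are iterates of a derivation in three variables.
The same method settled the Laguerre case \cite{Zhu_Riordan,Zhu_output,DDPS},
which had been conjectured by Corteel and Sokal,
and the second-order Stirling cycle case \cite{DS_Stirling}.
General results of this kind are due to P\'etr\'eolle and Sokal \cite{PS}
and to Zhu \cite{Zhu_Riordan,Zhu_output}.
They require the series defining the operator to be
Toeplitz-totally positive; for a real polynomial, this forces all the zeros
to be real.

Our main result is that no such hypothesis is needed for \eqref{def.Pn}:

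\begin{theorem}[Hankel-total positivity of the generic iterates]
\label{thm.main}
The sequence $(P_n(z))_{n\ge0}$ is coefficientwise Hankel-totally positive,
jointly in $z$ and in all the indeterminates
$(\phi_i)_{i\ge1}$, $(\psi_i)_{i\ge0}$, $(f_i)_{i\ge0}$.
\end{theorem}

The theorem becomes false if one allows $\phi(0)\ne0$,
or operators of second order, or operators in two variables
(Section~\ref{sec.remarks}).
Note also that the matrix $p_{h,h+m}=h\phi_{m+1}+\psi_m$ of our operator
is \emph{not} totally positive: its minor with rows $0,1$ and columns $1,2$
is $\psi_1(\phi_2+\psi_1)-\psi_2(\phi_1+\psi_0)$.

\subsection{Moment series}

In fact the step sizes need not be integers.
Let $\bfx$ be a set of indeterminates. We call
$g(u)=\sum_{n\ge0}g_n(\bfx)\,u^n/n!\in\R[\bfx][[u]]$
a \textbfit{moment series} if, for each monomial $\bfx^\nu$,
the real numbers $\bigl([\bfx^\nu]\,g_n\bigr)_{n\ge0}$ form a
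Stieltjes moment sequence (possibly zero).
The basic examples are the finite sums $\sum_m p_m(\bfx)\,e^{mu}$
with real exponents $m\ge0$ and polynomials $p_m\succeq0$.

\begin{theorem}[Operators with moment-series coefficients]
\label{thm.moment}
If $B,C,f\in\R[\bfx][[u]]$ are moment series, then the sequence
\begin{equation}\label{def.an}
 a_n\;=\;\Bigl(B(u)\,\frac{d}{du}+C(u)\Bigr)^{\! n}f(u)\,\bigg|_{u=0}
\end{equation}
is coefficientwise Hankel-totally positive in $\bfx$.
\end{theorem}

The closest earlier result is the recent cumulant-lifting theorem of
Zhu \cite[section~1.2]{Zhu_lifting}. Its direct half is the case of
Theorem~\ref{thm.moment} in which $B=1$, $f$ is real, and $C$ is linear
in $\bfx$; there $\sum a_nt^n/n!=f(t)\exp\int_0^tC$.
What is new here is the vector field $B\,d/du$.
Its flow depends nonlinearly on $B$, and we obtain positivity in the
indeterminates of $B$ as well.

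For instance, let $L_n$ be the generating polynomial of unordered forests
of increasing ordered trees on $\{1,\ldots,n\}$, with a weight $y$ for each
tree and a weight $\theta_i$ for each vertex having $i$ children.
These are the generic Lah polynomials of \cite{PS}, where they are shown to be
Hankel-totally positive when $(\theta_i)$ is Toeplitz-totally positive.
We obtain a second criterion:

\begin{corollary}[Increasing forests]\label{cor.forests}
If $\Theta(u)=\sum_{i\ge0}\theta_iu^i\in\R[\bfx][[u]]$ is a moment series,
then $(L_n)_{n\ge0}$ is coefficientwise Hankel-totally positive
in $\bfx$ and $y$.
\end{corollary}

\noindent
Neither criterion contains the other, as is shown by
$\Theta=(1+u)^2$ and $\Theta=1+e^u$.

\subsection{The Graham--Knuth--Patashnik recurrence}

Let $T_n(x)=\sum_kT(n,k)\,x^k$, where $T(0,k)=\delta_{k0}$ and
\begin{equation}\label{def.GKP}
\begin{split}
 T(n,k)\;=\;{}&[\alpha(n-1)+\beta k+\gamma]\,T(n-1,k)\\
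   &+[\alpha'(n-1)+\beta'(k-1)+\gamma']\,T(n-1,k-1).
\end{split}
\end{equation}
The customary weights $\alpha n+\beta k+\gamma$ and
$\alpha'n+\beta'k+\gamma'$ are recovered by replacing $\gamma$ with
$\gamma+\alpha$ and $\gamma'$ with $\gamma'+\alpha'+\beta'$.
So a positivity result for \eqref{def.GKP} implies the same result in the
customary form.

Sokal has conjectured that these row-generating polynomials are
coefficientwise Hankel-totally positive in all seven indeterminates
\cite[Conjectures~6.9 and~6.10]{SS}.
Salas \cite{Salas} recently proved this for the minors of order two,
extending work of Chen, Wang and Yang \cite{CWY}.
For minors of all orders the conjecture is known in special cases, such as
$\alpha=\alpha'=0$ and $\beta=\beta'=0$ \cite{SS};
see also \cite{Zhu_Riordan,Zhu_output}.
We do not settle the full conjecture, but we prove the following.

\begin{corollary}[Graham--Knuth--Patashnik polynomials]\label{cor.GKP}
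Fix a real number $a\ge0$.
\begin{itemize}
\item[(a)] If $\alpha=a\beta$ and $\alpha'=a\beta'$, then $(T_n(x))_{n\ge0}$
is coefficientwise Hankel-totally positive in $x,\beta,\beta',\gamma,\gamma'$.
In particular, it is coefficientwise Hankel-totally positive in $x$
for all nonnegative real parameters with $\alpha\beta'=\alpha'\beta$.
\item[(b)] If $\alpha=a$ and $\beta=1$, then the power series
\begin{equation}\label{def.Ttilde}
 \widetilde T_n(q)\;=\;(1-\beta'q)^{-n\alpha'/\beta'}\;
      T_n\Bigl(\frac{q}{1-\beta'q}\Bigr)
\end{equation}
form a sequence that is coefficientwise Hankel-totally positive in
$q,\alpha',\beta',\gamma,\gamma'$.
\item[(c)] If $\alpha=a\beta$ and $\alpha'=(a+1)\beta'$, then every contiguous
minor $\det(T_{p+i+j}(x))_{0\le i,j<r}$ has nonnegative coefficients in
$x,\beta,\beta',\gamma,\gamma'$.
\end{itemize}
\end{corollary}

\noindent
Since $T_n$ is homogeneous in the six parameters, $\beta=1$ is only a
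normalization. Thus part~(b) applies to the general recurrence,
at the price of a change of variable and an explicit multiplier.

\subsection{A positive addition formula}\label{subsec.addition}

Fix a nonempty finite set $M\subset[0,\infty)$ and indeterminates
$\bfb=(b_m)_{m\in M}$, $\bfc=(c_m)_{m\in M}$. Put
\begin{equation}\label{def.BC}
 B(u)=\sum_{m\in M}b_me^{mu},\qquad
 C(u)=\sum_{m\in M}c_me^{mu},\qquad
 \Lambda=B(0)=\sum_{m\in M}b_m ,
\end{equation}
and $\scrd=B\,d/du+C$. For real $s\ge0$, define
\begin{equation}
 a_n(s)=(\scrd^ne^{su})\big|_{u=0},\qquad
 F_s(t)=\sum_{n\ge0}a_n(s)\,\frac{t^n}{n!}.
\end{equation}
Let $\sigma,\Phi\in\R[\bfb,\bfc][[t]]$ be given by
\begin{equation}\label{def.sigma}
 \sigma'=B(\sigma),\quad \sigma(0)=0,\qquad
 \Phi(t)=\exp\int_0^tC(\sigma(t'))\,dt'.
\end{equation}

We say that a real series $k(u,v)=\sum k_{ij}u^iv^j$ is
\textbfit{positive semidefinite} if all the matrices $(k_{ij})_{0\le i,j<n}$
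are symmetric and positive semidefinite.
Introduce new indeterminates $\bfw=(\hat b_m,\hat c_m)_{m\in M}$,
and let $\scrk$ be the set of series
$K=\sum_\nu\bfw^\nu K_\nu(u,v)$ in which
\emph{each $K_\nu$ is positive semidefinite and divisible by $(uv)^{|\nu|}$};
here $|\nu|$ is the degree of the monomial $\bfw^\nu$.
For $K\in\scrk$, the coefficient of $u^iv^j$ is a polynomial in $\bfw$
of degree at most $\min(i,j)$.

\begin{proposition}[Positive addition formula]\label{prop.addition}
For each real $s\ge0$ there exists $K_s\in\scrk$ such that,
upon substituting $\hat b_m=b_m/\Lambda$ and $\hat c_m=c_m/\Lambda$,
\begin{equation}\label{eq.addition}
 F_s(t+t')\;=\;\Phi(t)\,\Phi(t')\;K_s\bigl(\sigma(t),\sigma(t')\bigr).
\end{equation}
\end{proposition}

This is a relative of the addition formula used by Stieltjes \cite{Stieltjes}
and Rogers \cite{Rogers} to derive J-fractions.
They write $F(t+t')$ as a sum of products $g(t)g(t')$ with one term for each
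order of vanishing, and the weights are in general rational functions of the
data. We allow many terms of each order. In return, the indeterminates enter
only through monomial weights and through the series $\Phi$ and $\sigma$,
which do not depend on $s$.

The \textbfit{mixed discriminant} of $r\times r$ matrices
$A_0,\ldots,A_{r-1}$, indexed by $\{0,\ldots,r-1\}$, is
\begin{equation}\label{def.mdet}
 \mdet(A_0,\ldots,A_{r-1})\;=\;
 \sum_{\pi,\rho}\sgn(\pi)\sgn(\rho)\prod_{l=0}^{r-1}(A_l)_{\pi(l),\rho(l)},
\end{equation}
where $\pi,\rho$ run over the permutations of the index set.
Thus $\mdet(A,\ldots,A)=r!\det A$.
Write $H_r(s)=(a_{i+j}(s))_{0\le i,j<r}$.

\begin{proposition}[Mixed Hankel determinants]\label{prop.mixed}
For all real $s_0,\ldots,s_{r-1}\ge0$ there is a polynomial
$Q\in\R[\bfb,\bfc]$ with $Q\succeq0$ such that
\begin{equation}
 \mdet\bigl(H_r(s_0),\ldots,H_r(s_{r-1})\bigr)\;=\;\Lambda^{\binom r2}\,Q .
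\end{equation}
\end{proposition}

Every Hankel minor of \eqref{def.an} will be expressed as a nonnegative
combination of such mixed determinants, and this will prove
Theorems~\ref{thm.main} and~\ref{thm.moment}.
That last step follows the plan of Zhu \cite{Zhu_lifting},
who combines Schur polynomials with the Mecke formula for Poisson processes.
In his setting, the role of Proposition~\ref{prop.addition} is played by the
Poisson Fock-space isometry \cite{LP}.

\section{Proof of Proposition~\ref{prop.addition}}

The idea is to write down a closed system of differential equations in $u,v$
all of whose operations preserve positive semidefiniteness.
Let $\scri$ denote formal integration in both variables:
\[
 \scri(u^iv^j)\;=\;\frac{u^{i+1}v^{j+1}}{(i+1)(j+1)}.
\]

\begin{lemma}[Closure properties]\label{lem.closure}
The set $\scrk$ contains $g(u)g(v)$ for every $g\in\R[[u]]$, and it is closed
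under sums, products and multiplication by nonnegative real numbers.
If $K\in\scrk$ and $w$ is one of the indeterminates $\bfw$,
then $w\,\scri K\in\scrk$.
If $K\in\scrk$ vanishes at $\bfw=\mathbf 0$, then $e^K\in\scrk$.
\end{lemma}

\begin{proof}
A real symmetric matrix is positive semidefinite if and only if it is a sum of
matrices $gg^{\rm T}$. Hence a real series is positive semidefinite if and only
if, for every $n$, it is congruent modulo the ideal $(u^n,v^n)$ to a finite sum
of products $g(u)g(v)$. This property is preserved by sums, nonnegative
scalars, products and $\scri$.

The divisibility condition is preserved by sums and products,
and $\scri$ supplies the extra factor $uv$ that is needed for $w\,\scri K$.
Finally, if $K$ vanishes at $\bfw=\mathbf 0$, then only the terms with
$n\le|\nu|$ of $\sum K^n/n!$ contribute to the coefficient of $\bfw^\nu$.
\end{proof}

Now consider the following system for three series $R,S,T$ divisible by $uv$:
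\begin{equation}\label{eq.system}
\begin{gathered}
 R=\sum_{m\in M}m\,\hat b_m\,\scri E_m,\qquad
 S=\sum_{m\in M}m^2\,\hat b_m\,\scri E_m,\qquad
 T=\sum_{m\in M}m\,\hat c_m\,\scri E_m,\\
 \text{where}\quad E_m\;=\;e^{mu}\,e^{mv}\,\exp(mR+S).
\end{gathered}
\end{equation}

\begin{lemma}[Solution of the system]\label{lem.system}
\leavevmode
\begin{itemize}
\item[(a)] The system \eqref{eq.system} has a solution $R,S,T\in\scrk$
that vanishes at $\bfw=\mathbf 0$.
\item[(b)] If the $\hat b_m,\hat c_m$ are given values in a commutative
$\R$-algebra $\mathcal A$, then \eqref{eq.system} has only one solution
in $uv\,\mathcal A[[u,v]]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start from $R=S=T=0$ and substitute repeatedly into the right-hand sides.
Since $m\ge0$, Lemma~\ref{lem.closure} shows that every iterate lies in $\scrk$
and vanishes at $\bfw=\mathbf 0$. The terms of degree $k$ in $\bfw$ on the right
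depend only on the terms of degree $<k$ in $R$ and $S$. So the coefficient of
each $\bfw^\nu$ is eventually constant, and the limit is a solution in $\scrk$.

(b) The solution in (a) can be specialized, because each of its coefficients
is a polynomial in $\bfw$. If two solutions agree modulo $(uv)^k$,
then so do their series $E_m$. After applying $\scri$,
the two solutions agree modulo $(uv)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.addition}]
For any series $g(u)$, the equations \eqref{def.sigma} give
\begin{equation}\label{eq.flow}
 \frac{d}{dt}\bigl[\Phi(t)\,g(\sigma(t))\bigr]
 \;=\;\Phi(t)\,(\scrd g)(\sigma(t)).
\end{equation}
Iterating this and setting $t=0$, we find that $F_s=\Phi\,e^{s\sigma}$.

We now work over $\mathcal A=\R[\bfb,\bfc][\Lambda^{-1}]$,
with $\hat b_m=b_m/\Lambda$ and $\hat c_m=c_m/\Lambda$.
Since $\sigma(t)=\Lambda t+O(t^2)$, the series $\sigma$ has a compositional
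inverse $\tau$, and $\tau'(u)=1/B(u)$.
For $h\in t\mathcal A[[t]]$ define
\[
 (\delta h)(u,v)\;=\;
 h\bigl(\tau(u)+\tau(v)\bigr)-h\bigl(\tau(u)\bigr)-h\bigl(\tau(v)\bigr).
\]
This series vanishes at $u=0$ and at $v=0$. It is therefore obtained by
applying $\scri$ to its mixed second derivative:
\begin{equation}\label{eq.delta}
 \delta h\;=\;\scri\biggl(\frac{h''\bigl(\tau(u)+\tau(v)\bigr)}{B(u)\,B(v)}\biggr).
\end{equation}

We apply this to the three series
\[
 h_1=\sigma,\qquad
 h_2=\log\frac{B(\sigma)}{\Lambda},\qquad
 h_3=\log\Phi .
\]
Their first derivatives are $B(\sigma)$, $B'(\sigma)$ and $C(\sigma)$, so that
\begin{equation}\label{eq.second}
 h_1''=B'(\sigma)B(\sigma),\qquad
 h_2''=B''(\sigma)B(\sigma),\qquad
 h_3''=C'(\sigma)B(\sigma).
\end{equation}
Put $U=\sigma(\tau(u)+\tau(v))$. By the definition of $\delta$,
\begin{equation}\label{eq.U}
 U\;=\;u+v+\delta h_1,\qquad
 \frac{B(U)}{B(u)\,B(v)}\;=\;\frac{e^{\delta h_2}}{\Lambda}.
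\end{equation}
Inserting \eqref{eq.second} and \eqref{eq.U} into \eqref{eq.delta} yields
\[
 \delta h_1=\scri\Bigl(\frac{B'(U)}{\Lambda}\,e^{\delta h_2}\Bigr),\qquad
 \delta h_2=\scri\Bigl(\frac{B''(U)}{\Lambda}\,e^{\delta h_2}\Bigr),\qquad
 \delta h_3=\scri\Bigl(\frac{C'(U)}{\Lambda}\,e^{\delta h_2}\Bigr).
\]
Now expand $B'(U)$, $B''(U)$ and $C'(U)$ by \eqref{def.BC}, and use
$e^{mU}=e^{mu}e^{mv}e^{m\,\delta h_1}$.
The result says that $(\delta h_1,\delta h_2,\delta h_3)$ solves
\eqref{eq.system}. By Lemma~\ref{lem.system}(b), this triple is the
specialization of the solution $(R,S,T)$ of Lemma~\ref{lem.system}(a).

Finally, $F_s=\exp(h_3+sh_1)$, and hence
\[
 F_s\bigl(\tau(u)+\tau(v)\bigr)
 \;=\;\Phi(\tau(u))\,\Phi(\tau(v))\;e^{su}\,e^{sv}\,\exp(T+sR).
\]
Since $s\ge0$, the series
\begin{equation}\label{def.Ks}
 K_s\;=\;e^{su}\,e^{sv}\,\exp(T+sR)
\end{equation}
belongs to $\scrk$ by Lemma~\ref{lem.closure}.
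Setting $u=\sigma(t)$ and $v=\sigma(t')$ gives \eqref{eq.addition}.
\end{proof}

\section{Proof of Proposition~\ref{prop.mixed} and of
Theorems~\ref{thm.main} and~\ref{thm.moment}}

We shall use two standard properties of mixed discriminants \cite{Bapat}.
The function \eqref{def.mdet} is multilinear, and for column vectors
$g_l,h_l$ it satisfies
\[
 \mdet(g_0h_0^{\rm T},\ldots,g_{r-1}h_{r-1}^{\rm T})
 \;=\;\det(g_0,\ldots,g_{r-1})\,\det(h_0,\ldots,h_{r-1}).
\]
Expanding each argument in matrices of this form, we see that
\begin{itemize}
\item[(i)] $\mdet(XA_0X^{\rm T},\ldots,XA_{r-1}X^{\rm T})
 =(\det X)^2\mdet(A_0,\ldots,A_{r-1})$ over any commutative ring;
\item[(ii)] $\mdet(A_0,\ldots,A_{r-1})\ge0$ when the $A_l$ are real,
symmetric and positive semidefinite.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop.mixed}]
Put $d=\binom r2$, and define the $r\times r$ matrices
\[
 X_{ik}=i!\,[t^i]\,\Phi(t)\,\sigma(t)^k,\qquad
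 (\mathsf K_s)_{kl}=[u^kv^l]\,K_s(u,v).
\]
The matrix $X$ is lower-triangular with diagonal entries $k!\,\Lambda^k$.
(Up to a scaling of its columns, it is a truncation of the exponential Riordan
array of the pair $\Phi,\sigma$.)
Extracting the coefficient of $t^it'^j/(i!\,j!)$ from \eqref{eq.addition} gives
$H_r(s)=X\,\mathsf K_s\,X^{\rm T}$.
The matrix $X$ does not depend on $s$, so (i) implies
\begin{equation}\label{eq.congruence}
 \mdet\bigl(H_r(s_0),\ldots,H_r(s_{r-1})\bigr)
 \;=\;\Bigl(\prod_{k=0}^{r-1}k!\Bigr)^{\!2}\,\Lambda^{2d}\,
 \mdet(\mathsf K_{s_0},\ldots,\mathsf K_{s_{r-1}}).
\end{equation}

Consider the last factor as a polynomial in $\bfw$, before the substitution.
Each $\mathsf K_s$ is a sum of monomials in $\bfw$ multiplied by real
positive semidefinite matrices. By multilinearity and (ii),
this polynomial has nonnegative coefficients.
The entries in row $k$ of $\mathsf K_s$ have degree at most $k$ in $\bfw$,
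so by \eqref{def.mdet} the polynomial has degree at most
$0+1+\cdots+(r-1)=d$.

Now substitute $\hat b_m=b_m/\Lambda$ and $\hat c_m=c_m/\Lambda$.
One factor $\Lambda^d$ clears all the denominators, and because
$\Lambda\succeq0$ it leaves a polynomial $\succeq0$.
The other factor $\Lambda^d$ in \eqref{eq.congruence} remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.moment}]
\emph{Step 1: Exponential sums.}
Suppose first that $B$ and $C$ are as in \eqref{def.BC}, and that
$f=\sum_{s\in M}f_se^{su}$ with further indeterminates $f_s$.
Define linear functionals on polynomials in $\xi$ by
$\ell(\xi^n)=a_n$ and $\ell_s(\xi^n)=a_n(s)$,
so that $\ell=\sum_{s\in M}f_s\,\ell_s$.

We have $\scrd e^{su}=\sum_m(sb_m+c_m)\,e^{(s+m)u}$. By iteration,
$\scrd^ne^{su}$ is a finite sum $\sum_{s'}W_n(s,s')\,e^{s'u}$
with $s'\ge0$ and $W_n(s,s')\succeq0$.
Apply $\scrd^k$ and set $u=0$: this gives
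$a_{n+k}(s)=\sum_{s'}W_n(s,s')\,a_k(s')$.
Consequently, for every polynomial $p$,
\begin{equation}\label{eq.shift}
 \ell\bigl(\xi^np(\xi)\bigr)\;=\;\sum_{s'}V_n(s')\,\ell_{s'}(p),
 \qquad
 V_n(s')=\sum_{s\in M}f_s\,W_n(s,s')\;\succeq\;0 .
\end{equation}

Let $i_0<\cdots<i_{r-1}$ and $j_0<\cdots<j_{r-1}$ be the row and column indices
of a minor. Let $\ell^{\otimes r}$ act by applying $\ell$ to each of the
variables $\xi_0,\ldots,\xi_{r-1}$. Expanding the determinants on the right
shows that
\begin{equation}\label{eq.andreief}
 r!\,\det(a_{i_k+j_l})_{k,l}\;=\;
 \ell^{\otimes r}\Bigl(\det(\xi_k^{\,i_l})_{k,l}\,
                       \det(\xi_k^{\,j_l})_{k,l}\Bigr).
\end{equation}
Each determinant on the right is the Vandermonde determinant
$\Delta=\det(\xi_k^{\,l})_{k,l}$ times a Schur polynomial,
and Schur polynomials have nonnegative coefficients
\cite[sections~I.3 and~I.5]{Macdonald}.
So \eqref{eq.andreief} is a sum of terms of the form
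$\ell^{\otimes r}(\xi_0^{n_0}\cdots\xi_{r-1}^{n_{r-1}}\Delta^2)$.
Using \eqref{eq.shift} in each variable, we write such a term as
\[
 \sum_{s_0,\ldots,s_{r-1}}V_{n_0}(s_0)\cdots V_{n_{r-1}}(s_{r-1})\;
 (\ell_{s_0}\otimes\cdots\otimes\ell_{s_{r-1}})(\Delta^2).
\]
Expanding both factors $\Delta$ over permutations identifies
$(\ell_{s_0}\otimes\cdots\otimes\ell_{s_{r-1}})(\Delta^2)$ with
$\mdet(H_r(s_0),\ldots,H_r(s_{r-1}))$.
Proposition~\ref{prop.mixed} now shows that
\begin{equation}\label{eq.minor}
 \det(a_{i_k+j_l})_{k,l}\;=\;\Lambda^{\binom r2}\,Q
 \qquad\text{for some polynomial } Q\succeq0 .
\end{equation}
In particular the minor is $\succeq0$. These conclusions persist when the
indeterminates $b_m,c_m,f_s$ are replaced by arbitrary polynomials $\succeq0$.

\emph{Step 2: General moment series.}
Fix a minor, and let $a_N$ be the entry of largest index in it.
The minor depends only on the coefficients of $u^0,\ldots,u^N$ in $B,C,f$,
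and only finitely many monomials $\bfx^\nu$ occur in those coefficients.
The first $N+1$ terms of a Stieltjes moment sequence are always the moments of
a finitely supported positive measure on $[0,\infty)$.
Indeed, if the representing measure has infinite support, we can use Gauss
quadrature with $N+1$ nodes \cite[sections~3.3 and~3.4]{Szego}.

Do this for each of the finitely many monomials. We find that $B,C,f$ agree
modulo $u^{N+1}$ with finite sums $\sum_mp_m(\bfx)e^{mu}$
having $m\ge0$ and $p_m\succeq0$. Step~1 applies to these sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The coefficient of a given power of $z$ in a given minor involves only finitely
many indeterminates, so we may assume that $\phi,\psi,f$ are polynomials.
Replace $z$ by $ze^u$. The operator in \eqref{def.Pn} becomes $B\,d/du+C$ with
\[
 B(u)=\sum_{m\ge0}\phi_{m+1}z^me^{mu},\qquad
 C(u)=\sum_{m\ge0}\psi_mz^me^{mu}.
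\]
The hypothesis $\phi(0)=0$ excludes the exponent $m=-1$ from $B$.
Thus $B$, $C$ and $f(ze^u)$ are moment series, and
Theorem~\ref{thm.moment} applies with $a_n=P_n(z)$.
\end{proof}

\section{Proof of Corollaries~\ref{cor.forests} and~\ref{cor.GKP}}

\begin{proof}[Proof of Corollary~\ref{cor.forests}]
It is known \cite{BFS,PS} that $\sum L_nt^n/n!=e^{y\sigma(t)}$,
where $\sigma'=\Theta(\sigma)$ and $\sigma(0)=0$.
Take $B=\Theta$, $C=y\Theta$ and $f=1$, all of which are moment series.
Then $\Phi=e^{y\sigma}$. The identity \eqref{eq.flow}, which holds for
arbitrary $B$ and $C$, gives $a_n=L_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.GKP}]
In terms of the row-generating polynomials, \eqref{def.GKP} reads
\begin{equation}\label{eq.GKP.rows}
 T_{n+1}\;=\;\Bigl[\,n(\alpha+\alpha'x)+(\beta+\beta'x)\,x\frac{d}{dx}
              +\gamma+\gamma'x\Bigr]\,T_n .
\end{equation}
In each case we remove the explicit dependence on $n$ by multiplying $T_n$
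by an $n$th power.

(a) Put $g_n(u)=e^{anu}\,T_n(xe^u)$. Then \eqref{eq.GKP.rows} becomes
$g_{n+1}=(B\,d/du+C)\,g_n$ with
\[
 B=\beta e^{au}+\beta'x\,e^{(a+1)u},\qquad
 C=\gamma e^{au}+\gamma'x\,e^{(a+1)u}.
\]
Since $g_0=1$ and $g_n(0)=T_n(x)$, the first assertion follows from
Theorem~\ref{thm.moment}.
Nonnegative real parameters with $\alpha\beta'=\alpha'\beta$ have the stated
form unless $\beta=\beta'=0$. That case is the limit $a\to\infty$ of
$(\beta,\beta')=(\alpha/a,\alpha'/a)$.

(b) Put $x(q)=q/(1-\beta'q)$ and
\[
 E(q)\;=\;(1-\beta'q)^{-\alpha'/\beta'}
 \;=\;\sum_{j\ge0}\alpha'(\alpha'+\beta')\cdots\bigl(\alpha'+(j-1)\beta'\bigr)\,
      \frac{q^j}{j!}.
\]
Both series are $\succeq0$. They satisfy $q\,d/dq=(1+\beta'x)\,x\,d/dx$
and $qE'/E=\alpha'x$. Hence \eqref{eq.GKP.rows} becomes
\[
 \widetilde T_{n+1}\;=\;E(q)\Bigl[\,an+q\frac{d}{dq}+\gamma+\gamma'x(q)\Bigr]\,
 \widetilde T_n .
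\]
So $g_n(u)=e^{anu}\,\widetilde T_n(qe^u)$ satisfies
$g_{n+1}=(B\,d/du+C)\,g_n$ with
\[
 B=e^{au}E(qe^u),\qquad C=\bigl(\gamma+\gamma'x(qe^u)\bigr)\,B .
\]
Modulo any fixed power of $q$, these are finite sums of exponentials
$e^{(a+j)u}$ with coefficients $\succeq0$.
Theorem~\ref{thm.moment} therefore shows that each coefficient of each minor
is nonnegative.

(c) Put $Y(u)=\beta+\beta'xe^u$ and $g_n(u)=e^{anu}\,Y(u)^n\,T_{p+n}(xe^u)$.
Then $g_0=T_p(xe^u)$, and $g_{n+1}=(B\,d/du+C)\,g_n$ with
\[
 B=e^{au}\,Y^2,\qquad
 C=e^{au}\,Y\,\bigl[\gamma+p\alpha+(\gamma'+p\alpha')\,xe^u\bigr].
\]
Here $\Lambda=Y(0)^2$, and with $d=\binom r2$ we have
\[
 \det\bigl(g_{i+j}(0)\bigr)_{0\le i,j<r}
 \;=\;Y(0)^{2d}\,\det\bigl(T_{p+i+j}(x)\bigr)_{0\le i,j<r}.
\]
By \eqref{eq.minor}, the left-hand side equals $Y(0)^{2d}Q$ with $Q\succeq0$.
It remains to cancel $Y(0)^{2d}$.
\end{proof}

\section{Remarks}\label{sec.remarks}

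1) None of the three restrictions in Theorem~\ref{thm.main} can be dropped.
If $\phi(0)\neq0$ is allowed, then $\phi=1$, $\psi=0$, $f=z$ gives the sequence
$z,1,0,\ldots\,$, whose leading $2\times2$ Hankel minor is $-1$.

The second-order operator $(z\,d/dz)^2+z$, applied to $f=1$, gives
\[
 1,\quad z,\quad z+z^2,\quad z+5z^2+z^3,\quad z+21z^2+14z^3+z^4,\quad\ldots\,,
\]
and the leading $3\times3$ Hankel minor is $12z^3-4z^4$.

The two-variable operator
$p\,z\,\partial/\partial z+q\,w\,\partial/\partial w+z+w$, applied to $f=1$,
gives the sequence with cumulants $\kappa_n=zp^{n-1}+wq^{n-1}$.
Its leading $3\times3$ Hankel minor is
\begin{equation}\label{eq.twovar}
 \kappa_2\kappa_4-\kappa_3^2+2\kappa_2^3
 \;=\;zw\,pq\,(p-q)^2+2(pz+qw)^3 ,
\end{equation}
in which the coefficient of $zwp^2q^2$ is $-2$.

\medskip

2) The system \eqref{eq.system} can be solved explicitly.
If $\rho_m=m\,\hat b_m\,\scri E_m$, then $R=\sum_m\rho_m$ and
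$mR+S=\sum_l(m+l)\rho_l$. Expanding the exponentials repeatedly gives
\begin{equation}
 R\;=\;\sum_{\mathsf T}\frac{1}{|\mathrm{Aut}\,\mathsf T|}\;
 \prod_{\text{vertices }i}m_i\,\hat b_{m_i}
 \prod_{\text{edges }ij}(m_i+m_j)\;\;
 I_{\mathsf T}(u)\,I_{\mathsf T}(v).
\end{equation}
The sum runs over the isomorphism classes of rooted trees in which each vertex
$i$ has a color $m_i\in M$. If the root has color $m$ and its subtrees are
$\mathsf T_1,\ldots,\mathsf T_k$, then $I_{\mathsf T}$ is defined by
$I_{\mathsf T}(0)=0$ and
$I_{\mathsf T}'=e^{mu}I_{\mathsf T_1}\cdots I_{\mathsf T_k}$.
By \eqref{eq.U}, $u+v+R$ is the formal group law of the vector field
$B\,d/du$. So the positivity in Theorem~\ref{thm.main} comes from an expansion
of this group law as a sum of squares indexed by rooted trees.

\medskip

3) Sokal's conjecture in all seven indeterminates is not proved here.
In Corollary~\ref{cor.GKP} the ratio $a=\alpha/\beta$ enters as an
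\emph{exponent}, and our argument treats exponents as real numbers.
This cannot be avoided in the generality of Theorem~\ref{thm.moment}:
the example \eqref{eq.twovar} is the case $B=1$, $C=ze^{pu}+we^{qu}$,
$f=1$, and it is not coefficientwise nonnegative in $p$ and $q$.
A proof of the full conjecture will therefore have to use some further
feature of the recurrence \eqref{def.GKP}.

\end{document}
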